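\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage[unicode,pdfborder={0 0 0},final]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\trdeg}{\mathrm{trdeg}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Sums of squares and general hyperplanes]
{Sums of squares and general hyperplanes over Henselian local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

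\begin{abstract}
We give a short proof of Benoist's theorem on sums of squares in function fields over a Henselian local domain, which contains the inequality $p(\R((x_1,\dots,x_n)))\leq 2^{n-1}$. The argument takes place on a possibly singular subscheme of a quadric, and does not invoke resolution of singularities, absolute purity, real spectra or the Gersten conjecture.
\end{abstract}
\maketitle

\section*{Introduction}

By Artin's solution \cite{Artin} of Hilbert's 17th problem, the nonnegative elements of $\R(x_1,\dots,x_n)$ are sums of squares. The quantitative side of such results is expressed by two invariants of a field $F$, with values in $\mathbb{N}\cup\{+\infty\}$. The \textit{Pythagoras number} $p(F)$ is the least number of squares that suffices to write every sum of squares in $F$. The \textit{level} $s(F)$ is the least number of squares needed to write $-1$, and $F$ is \textit{formally real} when $s(F)=+\infty$. Pfister \cite{Pfister} bounded by $2^n$ both the Pythagoras number of $\R(x_1,\dots,x_n)$ and the level of its finite extensions that are not formally real.

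For power series, the exponent can be lowered by one.

\begin{thm}[Benoist]
\label{series}
For $n\geq 1$, the field $\R((x_1,\dots,x_n))$ has Pythagoras number at most $2^{n-1}$, and each of its finite extensions is formally real or has level at most $2^{n-1}$.
\end{thm}

The bound on the Pythagoras number was predicted by Choi, Dai, Lam and Reznick \cite[\S 9]{CDLR}, who settled the case $n\leq 2$. Hu \cite{Hu} then treated $n=3$. Benoist obtained Theorem~\ref{series} as the case $A=\R[[x_1,\dots,x_n]]$, $m=\delta=0$ of the following result \cite[Theorem 0.2]{Benoist}, of which we give a simpler proof.

\begin{thm}
\label{main}
Let $A$ be a Henselian Noetherian local domain of dimension $n\geq 1$, with fraction field $K$ and residue field $k$. Suppose that $k$ has characteristic $0$ and that $\cd_2(k[\sqrt{-1}])\leq\delta$. Let $F/K$ be an extension of transcendence degree $m$.
\begin{enumerate}[(i)]
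\item When $F$ is not formally real, $s(F)\leq 2^{n+m+\delta-1}$ and $p(F)\leq 2^{n+m+\delta-1}+1$.
\item When $F$ is formally real, $p(F)\leq 2^{n+m+\delta}-1$.
\item When $A$ is regular and excellent and $k$ is formally real, $p(K)\leq 2^{n+\delta-1}$.
\end{enumerate}
\end{thm}

In \cite{Benoist}, the ring $A$ is assumed to be excellent in (i) and (ii) as well. We are not aware of another proof valid in all dimensions. For small $n$ and $m$, local-global principles give bounds under weaker assumptions on $k$, see \cite{BGVG, Hu, HuHasse}.

\vspace{1em}

Assertion (i) is the heart of the matter. By the Milnor conjecture, it says that $\omega^{n+m+\delta}$ vanishes in the Galois cohomology of $F$, where $\omega$ is the class of $-1$. Following Benoist, we show that this class vanishes on the complement of a hyperplane section in a projective $A$-scheme $X$, by looking at the closed fiber. He resolves singularities so that $X$ is regular and its reduced closed fiber has simple normal crossings, and he proves a Bertini theorem over $A$ to find a transverse section. He then uses absolute purity, through a variant of a theorem of Saito and Sato \cite{SS}, to identify the cohomology of the complement with that of its closed fiber.

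Two observations make these steps unnecessary. The first is that $\omega$ is defined on the whole of $X$. For such classes, vanishing away from a general hyperplane passes from the closed fiber to $X$ by base change alone, however singular $X$ may be (Proposition~\ref{hyperplane}). The second is that, once singularities are allowed, an equation $1+f_1^2+\dots+f_N^2=0$ in $F$ provides a suitable $X$, namely the closure of the point $[1:f_1:\dots:f_N]$. It lies on the quadric $\sum z_i^2=0$, so none of its residue fields is formally real.

Proposition~\ref{hyperplane} is proved in \S\ref{prelim}, and assertion (i) in \S\ref{level}. The other two assertions are deduced from it in \S\ref{pyth}. For (iii), Benoist uses Panin's theorem on the Gersten conjecture \cite{Panin} and Scheiderer's real \'etale cohomology \cite{Scheiderer}. We use Weierstrass preparation instead. If $A$ is not complete, we also need Artin approximation, a consequence of the theorem of Popescu on which \cite{Panin} already depends. In \S\ref{valuation}, we note that the proof of (i) applies to Henselian valuation rings of any rank.

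\subsection*{Acknowledgements}

The cohomological strategy described above and the deduction of (ii) from (i) are taken from \cite{Benoist}. Over a field, applying generic base change to the family of all hyperplanes is a device of Beilinson \cite[Lemma 3.3]{Beilinson} and Deligne \cite[Appendix]{Katz}, see also \cite[\S 3.4.2]{deCataldo}. The passage from levels to the Pythagoras number of a power series field follows \cite[\S 5]{CDLR} and \cite[Corollary 4.4 and proof of Theorem 5.1]{Hu}.

\subsection*{Notation and conventions}

All rings and schemes are over $\Q$, as are products without a subscript. A \textit{variety} need not be reduced or irreducible. We write $H^q(X)$ for \'etale cohomology with coefficients in $\Z/2$, and $\{a\}\in H^1(X)$ for the Kummer class of a unit $a$. We set $\omega:=\{-1\}$. The field obtained by adjoining a square root of $-1$ to $k$ is denoted by $k[\sqrt{-1}]$, and $\cd_2$ stands for cohomological $2$-dimension.

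\section{Preliminaries}
\label{prelim}

\subsection{Two base change theorems}

We recall the proper base change theorem \cite[Expos\'e XII, Corollaire 5.5 (iii)]{SGA4}, extended to complexes by the hypercohomology spectral sequence, and Deligne's generic base change theorem \cite[Th\'eor\`eme~1.9]{Deligne}.

\begin{thm}
\label{proper}
Let $X$ be a proper scheme over a Henselian local ring, with closed fiber $E$, and let $\cC$ be a bounded below complex of \'etale sheaves of $\Z/2$-modules on~$X$. Then $H^q(X,\cC)\to H^q(E,\cC|_E)$ is bijective for all $q$.
\end{thm}

\begin{thm}
\label{generic}
Let $j$ be a morphism between schemes of finite type over a Noetherian scheme $B$. There is a dense open subset $B_0\subset B$ such that the formation of $\RR j_*\Z/2$ commutes with every base change $B'\to B$ that factors through $B_0$.
\end{thm}

If $B$ is the spectrum of a field, then $B_0=B$ and all base changes are allowed.

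\subsection{General hyperplanes over a local base}

Let $z_0,\dots,z_N$ be the coordinates on $\bP^N$, and let $V=\bA^{N+1}_{\Q}$ be the space of linear forms $\lambda=\sum\lambda_iz_i$. If $Y$ is a scheme over $\bP^N$ and $\ell\in V(\Q)$, we denote by $Y_\ell\subset Y$ the open subset where $\ell\neq 0$.

A property holds for \textit{general} $\ell$ if it holds for all rational points of some dense open subset of $V$. Given a field $L$ and a nonzero polynomial $g$ on $V_L$, one has $g(\ell)\neq 0$ for general $\ell$, as one sees by expanding $g$ in a $\Q$-basis of $L$.

\begin{prop}
\label{hyperplane}
Let $A$ be a Henselian local ring with residue field $k$, and let $X\subset\bP^N_A$ be a closed subscheme with closed fiber $E$. For general $\ell$, every class in $H^q(X)$ that vanishes on $E_\ell$ also vanishes on $X_\ell$.
\end{prop}

\begin{proof}
For a scheme $T$ over $\bP^N\times V$, let $j_T$ be the inclusion of the open subset of $T$ where $\lambda(z)\neq 0$, and put $\cR_T:=\RR j_{T*}\Z/2$. A morphism $g:T'\to T$ over $\bP^N\times V$ induces a base change map $g^*\cR_T\to\cR_{T'}$, compatibly with composition. Say that $g$ is \textit{good} if this map is an isomorphism. We claim that both inclusions
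\[
E\times\{\ell\}\subset E\times V\subset X\times V
\]
are good for general $\ell$. For the first, apply Theorem~\ref{generic} to $j_{E\times V}$, with $B=V_k$.

For the second, we may work over the chart $X_{z_i}$. Replacing the coordinate $\lambda_i$ by $t:=\lambda(z)/z_i$ identifies $X_{z_i}\times V$ with $X_{z_i}\times\bA^N\times\bA^1$, and the locus $\lambda(z)\neq 0$ with the locus $t\neq 0$. On this chart, $j_{X\times V}$ and $j_{E\times V}$ are thus the base changes of $j:\bA^1\setminus\{0\}\to\bA^1$ to the $\Q$-schemes $X_{z_i}\times\bA^N$ and $E_{z_i}\times\bA^N$. By Theorem~\ref{generic} with $B=\Spec(\Q)$, the base change maps identify both $\cR_{X\times V}$ and $\cR_{E\times V}$ with the pull-back of $\RR j_*\Z/2$ by $t$. The claim follows.

Now identify $X$ and $E$ with $X\times\{\ell\}$ and $E\times\{\ell\}$, and set $\cC:=\cR_{X\times V}|_X$. The adjunction map $\Z/2\to\cR_{X\times V}$ and the base change maps $\cC\to\cR_X$ and $\cC|_E\to\cR_E$ give a commutative diagram
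\[
\xymatrix@R=0.5cm{
H^q(X)\ar[r]&H^q(X,\cC)\ar[r]\ar[d]^{\wr}&H^q(X_\ell)\ar[d]\\
&H^q(E,\cC|_E)\ar[r]^{\sim}&H^q(E_\ell),
}
\]
in which the composite of the top row and the vertical arrows are restrictions. The left vertical arrow is bijective by Theorem~\ref{proper}, and the bottom arrow is bijective by the claim. A class in $H^q(X)$ that vanishes on $E_\ell$ therefore vanishes in $H^q(X,\cC)$, and hence on $X_\ell$.
\end{proof}

\section{Sums of squares}

\subsection{Sums of squares and \'etale cohomology}

We need two standard facts about sums of $2^r$ squares in a field $F$, where $r\geq 0$. The first is Pfister's identity \cite[XI, \S 1]{Lam}: given $u_i,v_i\in F$, there are $w_i\in F$ with
\begin{equation}
\label{identity}
\Big(\sum_{i=1}^{2^r}u_i^2\Big)\Big(\sum_{i=1}^{2^r}v_i^2\Big)=\Big(\sum_{i=1}^{2^r}u_iv_i\Big)^2+\sum_{i=2}^{2^r}w_i^2.
\end{equation}
In particular, the nonzero sums of $2^r$ squares form a subgroup of $F^*$. The second is that, for $a\in F^*$,
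\begin{equation}
\label{milnor}
a\text{ is a sum of }2^r\text{ squares in }F\iff\omega^r\cdot\{a\}=0\text{ in }H^{r+1}(F).
\end{equation}
Indeed, the left side means that the Pfister form $\langle 1,1\rangle^{\otimes r}\otimes\langle 1,-a\rangle$ is hyperbolic \cite[X, \S 1]{Lam}. A Pfister form is hyperbolic exactly when its symbol in $K^M_*(F)/2$ vanishes \cite[\S 3]{EL}, and $K^M_*(F)/2=H^*(F)$ by Voevodsky \cite[Corollary~7.4]{Voevodsky}.

The next proposition is also known, its second part being contained in \cite[Corollary 7.21]{Scheiderer}. Here is a direct proof.

\begin{prop}
\label{affine}
Let $U$ be an affine variety of dimension $\leq e$ over a field $k$ with $\cd_2(k[\sqrt{-1}])\leq\delta$.
\begin{enumerate}[(i)]
\item Multiplication by $\omega$ is injective on $H^q(U)$ for $q>e+\delta$.
\item If no residue field of $U$ is formally real, then $\omega^{e+\delta+1}=0$ on $U$.
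\end{enumerate}
\end{prop}

\begin{proof}
(i) The \'etale double cover $U':=U\times\Spec(\Q[\sqrt{-1}])$ of $U$ has class $\omega$, so there is an exact sequence
\[
H^q(U')\to H^q(U)\xrightarrow{\ \omega\ }H^{q+1}(U).
\]
Now $U'$ is an affine variety of dimension $\leq e$ over $k[\sqrt{-1}]$. Its geometric cohomology vanishes in degrees $>e$ by M.~Artin's theorem \cite[Expos\'e XIV, Corollaire~3.2]{SGA4}. The Hochschild--Serre spectral sequence gives $H^q(U')=0$ for $q>e+\delta$.

(ii) In view of (i), it suffices to show that $\omega$ is nilpotent on $U$. We may assume that $U$ is reduced and nonempty, and we use Noetherian induction. By (\ref{milnor}), some power $\omega^b$ vanishes at a generic point of $U$, hence outside a closed subset $Z\subsetneq U$. It therefore comes from a class $\beta\in H^b_Z(U)$. By induction, some power $\omega^c$ vanishes on~$Z$. Since $H^*(U)$ acts on $H^*_Z(U)$ through $H^*(Z)$, we get $\omega^c\beta=0$, and so $\omega^{b+c}=0$ on $U$.
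\end{proof}

\subsection{Level}
\label{level}

We now combine Propositions~\ref{hyperplane} and~\ref{affine}.

\begin{proof}[Proof of Theorem \ref{main} (i)]
Choose $f_1,\dots,f_N\in F$ with $1+f_1^2+\dots+f_N^2=0$. Let $X\subset\bP^N_A$ be the closure of the image of
\[
[1:f_1:\dots:f_N]:\Spec(F)\to\bP^N_A,
\]
with its reduced structure, and let $E$ be its closed fiber. The scheme $X$ is integral, dominates $\Spec(A)$, and has function field $K(f_1,\dots,f_N)\subset F$. If $x\in E$ has residue field $\kappa(x)$, the dimension inequality \cite[Theorem 15.5]{Matsumura} gives
\[
\dim\cO_{X,x}+\trdeg(\kappa(x)/k)\leq n+m.
\]
As $n\geq 1$, the point $x$ is not the generic point of $X$, so $\dim\cO_{X,x}\geq 1$. It follows that $\dim E\leq e:=n+m-1$.

Choose $\ell$ general, so that Proposition~\ref{hyperplane} applies and $\ell(1,f_1,\dots,f_N)\neq 0$. The variety $E_\ell$ is affine, and it lies on the quadric $\sum z_i^2=0$ because $X$ does. None of its residue fields is therefore formally real. The class $\omega^{e+\delta+1}$ vanishes on $E_\ell$ by Proposition~\ref{affine}~(ii), hence on $X_\ell$ by Proposition~\ref{hyperplane}, hence on $\Spec(F)$, which maps to $X_\ell$. By (\ref{milnor}) with $a=-1$, we conclude that $s(F)\leq 2^{e+\delta}$.

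Finally, the identity $4a=(a+1)^2-(a-1)^2$ shows that $p(F)\leq s(F)+1$.
\end{proof}

\subsection{Pythagoras number}
\label{pyth}

The rest of Theorem~\ref{main} follows from the bound on the level by classical arguments, which we give in full.

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Set $r:=n+m+\delta-1$. If $a\in F^*$ is a sum of squares, then $F[\sqrt{-a}]$ is a quadratic extension of $F$ that is not formally real. By (i), we can write $-1=\sum_{i=1}^{2^r}(u_i+v_i\sqrt{-a})^2$ with $u_i,v_i\in F$. With $u:=\sum u_i^2$ and $v:=\sum v_i^2$, this means that $\sum u_iv_i=0$ and $av=1+u$. Since $F$ is formally real, $v\neq 0$. By~(\ref{identity}), the product $uv$ is a sum of $2^r-1$ squares. Hence $a=(v+uv)/v^2$ is a sum of $2^{r+1}-1$ squares.
\end{proof}

The next proof uses the following elementary remark twice. In a discretely valued field with formally real residue field, the terms of least valuation in a sum of squares cannot cancel. Thus a nonzero sum of squares has even valuation, and its residue is a sum of squares if this valuation is zero.

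\begin{proof}[Proof of Theorem \ref{main} (iii)]
Set $r:=n+\delta-1$, and let $a\in K^*$ be a sum of squares. Multiplying by a square, we may assume that $a\in A$.

Suppose first that $A=k[[x_1,\dots,x_n]]$. Put $A':=k[[x_1,\dots,x_{n-1}]]$ and $K':=\Frac(A')$. Both $K$ and $K'$ embed in the formally real field $k((x_1))\dots((x_n))$. As $A$ is factorial, we may assume that $a$ is squarefree. After a linear change of variables, $a(0,\dots,0,x_n)\neq 0$. By Weierstrass preparation and division \cite[VII, \S 1]{ZS}, we can then write
\[
a=uP_1\cdots P_h,
\]
where $u\in A^*$ and each $P_i\in A'[x_n]$ is a monic polynomial that is prime in $A$ and satisfies $A'[x_n]/(P_i)=A/(P_i)$. In particular, $K'[x_n]/(P_i)$ is the residue field of the $P_i$-adic valuation on $K$. It is not formally real, because $a$ has valuation $1$. If $n=1$, this residue field would be $k$, so $h=0$. If $n\geq 2$, assertion (i) applied to $A'$ shows that $K'$ satisfies the hypothesis of Lemma~\ref{descent} below, so each $P_i$ is a sum of $2^r$ squares in $K'(x_n)\subset K$.

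It follows that $u$ is a sum of squares in $K$. If $c\in k^*$ is its constant term, then $u/c$ is a square in $A$. Thus $c$ is a sum of squares in $k((x_1))\dots((x_n))$, and hence in $k$. By (\ref{milnor}), the class $\{c\}\in H^1(k)$ is killed by a power of $\omega$. Proposition~\ref{affine}~(i) for $U=\Spec(k)$ yields $\omega^\delta\cdot\{c\}=0$, so $c$ is a sum of $2^\delta\leq 2^r$ squares. By (\ref{identity}), the product $a=uP_1\cdots P_h$ is a sum of $2^r$ squares.

In general, the completion $\widehat{A}$ is isomorphic to $k[[x_1,\dots,x_n]]$ by Cohen's structure theorem. The equation $ay_0^2=y_1^2+\dots+y_{2^r}^2$ thus has a solution in $\widehat{A}$ with $y_0\neq 0$. Over an excellent Henselian local ring $A$, the solutions in $A$ of a polynomial equation are dense among its solutions in $\widehat{A}$ (Artin approximation \cite{Popescu, Rotthaus}). So there is a solution in $A$ with $y_0\neq 0$.
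\end{proof}

It remains to prove the lemma, which is due to Pfister (see \cite[XI, Examples~5.9~(3)]{Lam}).

\begin{lem}
\label{descent}
Let $r\geq 1$, and let $L$ be a formally real field whose finite extensions are formally real or have level $\leq 2^{r-1}$. If $P\in L[x]$ is monic and irreducible, and if $L[x]/(P)$ is not formally real, then $P$ is a sum of $2^r$ squares in $L(x)$.
\end{lem}

\begin{proof}
We argue by induction on $d:=\deg P$. By hypothesis, $P$ divides a polynomial $b=1+g_1^2+\dots+g_{2^{r-1}}^2$ with $\deg g_i<d$. As $L$ is formally real, $b$ is nonzero and its leading coefficient $c$ is, like $b$, a sum of $2^r$ squares. Write $b=cPQ_1\cdots Q_h$ with the $Q_i$ monic and irreducible. Since $\deg b<2d$, each $Q_i$ has degree $<d$. Since $Q_i$ divides $b$, the field $L[x]/(Q_i)$ is not formally real. By induction, the $Q_i$ lie in the group of nonzero sums of $2^r$ squares in $L(x)$, and hence so does $P$.
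\end{proof}

\subsection{Valuation rings}
\label{valuation}

In \S\ref{level}, the Noetherian hypothesis served only to bound $\dim E$. We thus obtain the following variant. For $m=1$, more precise results are proved in \cite{BDGMZ}.

\begin{prop}
Let $A$ be a Henselian valuation ring whose residue field $k$ has characteristic $0$, with $\cd_2(k[\sqrt{-1}])\leq\delta$. An extension $F$ of $K:=\Frac(A)$ of transcendence degree $m$ is formally real or has level at most $2^{m+\delta}$.
\end{prop}

\begin{proof}
Suppose that $F$ is not formally real, define $X$ and $E$ as in \S\ref{level}, and let $x\in E$. Any $m+1$ elements of $\cO_{X,x}\subset F$ satisfy a nontrivial polynomial relation over $K$. Dividing it by a coefficient of least valuation gives a nontrivial relation over $k$ between their images in $\kappa(x)$. Hence $\dim E\leq m$, and the argument of \S\ref{level} applies with $e=m$.
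\end{proof}

For instance, over $K=\R((t_1))\dots((t_n))$ the bound is $2^m$, independently of $n$.

\end{document}
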